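\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\NL}{\mathcal{NL}}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[The Hopf differential and the non-abelian Noether--Lefschetz locus]{The Hopf differential of an isomonodromic deformation and the non-abelian Noether--Lefschetz locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
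\subjclass[2020]{14D22, 14C30, 58E20}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hu, Sun, Yang and Zuo, which answers a question of Esnault and Kerz. Deform a polarized complex variation of Hodge structure isomonodromically in a family of projective manifolds. The theorem says that if the associated Higgs bundles vary holomorphically along a connected subvariety through the initial point, then the local system remains a variation of Hodge structure along that subvariety.

The proof replaces the deformation theory of Higgs bundles by one application of Stokes' theorem on a fiber. It covers reducible local systems, and it needs a weaker hypothesis: only the Hopf differential $\tr\theta^2$ has to vary holomorphically.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

In a family of smooth projective varieties, a Hodge class on one fiber can be moved to the neighboring fibers by parallel transport. The parameters at which it is still a Hodge class form its Hodge locus, and the Noether--Lefschetz loci of surfaces in $\mathbb P^3$ are the first examples. In non-abelian Hodge theory, local systems take the place of cohomology classes, and polarized complex variations of Hodge structure ($\C$-VHS) take the place of Hodge classes. On the global side there is a non-abelian fixed part theorem; see \cite{KP,EK} and the references there. This paper concerns the local side.

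\medskip
Let $f:X\to S$ be a smooth proper family of connected projective manifolds over a complex variety, let $0\in S$, and let $\mathbb V$ be a semisimple local system on $X_0$. Keeping the monodromy fixed gives a local system $\mathbb V_s$ on each fiber $X_s$, the \emph{isomonodromic deformation} of $\mathbb V$. If necessary, we pass to the universal cover of $S$ to make it single valued. Let $(E_s,\theta_s)$ be the Higgs bundle which corresponds to $\mathbb V_s$ by the theorems of Corlette and Simpson \cite{Corl,Simp92}. We obtain a section
\[
\sigma_{\Dol}:S\longrightarrow M_{\Dol}(X/S),\qquad s\longmapsto[(E_s,\theta_s)]
\]
of the relative Dolbeault moduli space \cite{Simp94II}, which is usually not holomorphic. The \emph{non-abelian Noether--Lefschetz locus} is
\[
\NL:=\{s\in S\mid \mathbb V_s\text{ underlies a polarized $\C$-VHS}\}.
\]
It goes back to Simpson \cite[\S12]{Simp97}, as does the fact that it is a complex analytic set along which $\sigma_{\Dol}$ is holomorphic. The converse was raised by Esnault and Kerz; see \cite[Question~1.1]{HSYZ1}.

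\begin{question}[Esnault--Kerz]
Suppose that $0\in\NL$. Does $\NL$ contain every subvariety through $0$ along which $\sigma_{\Dol}$ is holomorphic?
\end{question}

Hu, Sun, Yang and Zuo showed that it does. Our aim is a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.2]{HSYZ1}}]\label{thm_main}
Assume that $\mathbb V$ underlies a polarized $\C$-VHS on $X_0$. If $U\subset S$ is a connected closed complex analytic subvariety containing $0$, and $\sigma_{\Dol}|_U$ is holomorphic, then $U\subset\NL$.
\end{thm}

Here $U$ may be singular or reducible, and $\mathbb V$ may be reducible. The requirement that $U$ be connected to $0$ is implicit in \cite{HSYZ1}. It is needed because every section is holomorphic on a finite set.

\medskip
The proof in \cite{HSYZ1} expands the harmonic metric to all orders at $0$ and lifts the Hodge grading one order at a time. Prompted by a question of Kerz, the same authors found a much shorter proof \cite{HSYZ2}, which is the simplest earlier one that we know. There, first order deformation theory identifies the Cauchy--Riemann equation for $\sigma_{\Dol}$ with the vanishing of a non-abelian Kodaira--Spencer class in hypercohomology \cite[Proposition~1.3]{HSYZ2}. A second infinitesimal argument shows that $\lambda\cdot\sigma_{\Dol}|_U$ is then isomonodromic for $|\lambda|=1$ \cite[Theorem~1.5]{HSYZ2}. Since this section agrees with $\sigma_{\Dol}$ at $0$, it does so on $U$. That paper works with irreducible local systems. The passage of holomorphicity from a polystable family to its stable factors is a further result, due to Hu, Shi and Zuo \cite[Proposition~A.3]{HShZ}.

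We keep the idea of concluding with the circle action, and dispense with the deformation theory that leads up to it. The point is to forget the moduli space at the outset and retain only the \emph{Hopf differential}
\[
q_s:=\tr(\theta_s^2)\in H^0(X_s,\Sym^2\Omega^1_{X_s}).
\]
We say that $q$ is \emph{holomorphic along $U$} if the $q_s$, $s\in U$, form a holomorphic section of $\Sym^2\Omega^1_{X_U/U}$, where $X_U=X\times_SU$. Since $q$ is a component of the Hitchin morphism, this holds whenever $\sigma_{\Dol}|_U$ is holomorphic. Over a disc with coordinate $t$, the argument has three steps.
\begin{enumerate}
\item[(i)] The harmonic metrics on the fibers split the flat connection on the \emph{total space} as $\nabla=D+\Theta+\Theta^\star$. The two-forms $D\Theta$ and $\Theta\wedge\Theta$ vanish on the fibers (Section~\ref{sec_isom}).
\item[(ii)] By Stokes' theorem, their mixed components $\varphi$ and $\psi$ satisfy
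\begin{equation}\label{eq_intro}
\|\varphi\|_{L^2(X_t)}^2+\|\psi\|_{L^2(X_t)}^2=-\frac12\int_{X_t}\Big\langle\eta,\frac{\p q}{\p\bar t}\Big\rangle,
\end{equation}
where $\eta$ represents the Kodaira--Spencer class. So $\varphi=\psi=0$ if $q$ is holomorphic (Section~\ref{sec_ob}).
\item[(iii)] For $|\lambda|=1$, the curvature of $D+\lambda\Theta+\bar\lambda\Theta^\star$ is then a multiple of $dt\wedge d\bar t$. Hence this connection has the same monodromy on all fibers (Section~\ref{sec_circle}).
\end{enumerate}
None of the three steps involves stability, real analyticity or the tangent space of a moduli space. Together they prove the following stronger statement.

\begin{thm}[Quadratic version]\label{thm_quad}
Let $\mathbb V$ be semisimple, and let $U\subset S$ be a connected complex analytic subvariety along which $q$ is holomorphic. If $U$ meets $\NL$, then $U\subset\NL$.
\end{thm}

The Higgs field of a $\C$-VHS is nilpotent, a nilpotent Higgs field has zero Hopf differential, and the zero section is holomorphic. So we also get a criterion which makes no holomorphicity assumption on the Higgs bundles.

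\begin{corollary}\label{cor_nil}
For a connected complex analytic subvariety $U\subset S$ which meets $\NL$, the following are equivalent: \textup{(a)} $U\subset\NL$; \textup{(b)} $\theta_s$ is nilpotent for all $s\in U$; \textup{(c)} $q_s=0$ for all $s\in U$.
\end{corollary}

A first order precursor of this corollary is \cite[Theorem~C]{HSZ}. We do not reprove the statement over Artin rings \cite[Theorem~1.3]{HSYZ1} through which the original proof passes, since our argument has no use for it.

\medskip
The method has several other sources. Identity \eqref{eq_intro} is a Bochner formula in the manner of Siu and Sampson \cite{Siu,Sam}. For families of curves, the Hopf differential is the first variation of the energy, and \eqref{eq_intro} is a version of the formula for the Levi form of the energy, studied by Toledo \cite{Tol}, To\v si\'c \cite{Tos} and Collier--Toulisse--Wentworth \cite{CTW}; see \cite{Hua} for plurisubharmonicity in higher dimension. For curves, To\v si\'c also related the kernel of the Levi form to the circle action \cite[Theorem~1.1]{Tos}. The splitting in step (i) is used in \cite[\S2.2]{HShZ}, where the vanishing of the mixed components is deduced from the first order deformation theory of $\sigma_{\Dol}$. Our contribution is to obtain this vanishing directly, in any dimension, from the holomorphicity of $q$ alone.

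No result of \cite{HSYZ1,HSYZ2,HShZ,HSZ} is used below. From non-abelian Hodge theory we need only the existence of the Hitchin morphism and the classical facts about a single fiber listed in Theorem~\ref{thm_NHC}.

\section*{Notations}

\begin{itemize}
\item $\Delta\subset\C$ is an open disc with coordinate $t$. On a family over $\Delta$ of relative dimension $n$, we use local holomorphic coordinates $(z^1,\dots,z^n,t)$. The indices $j,k,l,m$ run over $1,\dots,n$, and $A,B$ run over $1,\dots,n,t$, with $z^t=t$. Repeated indices are summed.
\item $\p_A=\p/\p z^A$ and $\p_{\bar A}=\p/\p\bar z^A$. If $D$ is a connection on a bundle $V$, then $F_D$ is its curvature, and $D_A,D_{\bar A}$ are the induced covariant derivatives of local sections of $\End V$. No connection on the tangent bundle is used.
\item $u^\star$ is the adjoint of $u\in\End V$ for a given Hermitian metric, and $(u\otimes\alpha)^\star=u^\star\otimes\bar\alpha$ for a scalar form $\alpha$. The Hodge star operator is written $*$.
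\end{itemize}

\section{Isomonodromic deformation of a harmonic bundle}\label{sec_isom}

This section recalls the theory on one fiber and then records what flatness means on the total space. The outcome is Lemma~\ref{lem_eq}, which contains all the equations that we shall need.

\subsection{Harmonic metrics on a projective manifold}

Let $(V,\nabla)$ be a smooth flat bundle on a complex manifold, with a Hermitian metric $h$. There is a unique decomposition
\begin{equation}\label{eq_split}
\nabla=D+\Psi,\qquad\Psi=\Theta+\Theta^\star,
\end{equation}
where $D$ is a unitary connection and $\Theta$ is an $\End V$-valued $(1,0)$-form. The self-adjoint and skew-adjoint parts of the equation $F_\nabla=0$ are
\begin{equation}\label{eq_flat}
D\Psi=0,\qquad F_D=-\Psi\wedge\Psi.
\end{equation}
In particular $D\Theta=-D\Theta^\star$, and so $D\Theta$ has type $(1,1)$.

Fix, once and for all, a number $\lambda$ with $|\lambda|=1$ which is not a root of unity, and put
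\[
\nabla^\lambda:=D+\lambda\Theta+\bar\lambda\Theta^\star .
\]
By \eqref{eq_flat}, the curvature of this connection is
\begin{equation}\label{eq_curv}
F_{\nabla^\lambda}=(\lambda-\bar\lambda)\,D\Theta+(\lambda^2-1)\,\Theta\wedge\Theta+(\bar\lambda^2-1)\,\Theta^\star\wedge\Theta^\star .
\end{equation}
Given a K\"ahler metric on the manifold, $h$ is called \emph{harmonic} if $D(*\Psi)=0$.

\begin{thm}[Corlette, Simpson]\label{thm_NHC}
On a connected projective manifold with a K\"ahler metric, the following hold.
\begin{enumerate}
\item[(i)] A flat bundle has a harmonic metric if and only if it is semisimple \cite{Corl}.
\item[(ii)] The metric $h$ is harmonic if and only if $(D^{0,1})^2=0$, $D^{0,1}\Theta=0$ and $\Theta\wedge\Theta=0$. Setting $E=(V,D^{0,1})$ and $\theta=\Theta$ gives a bijection from isomorphism classes of semisimple flat bundles to isomorphism classes of polystable Higgs bundles with vanishing rational Chern classes \cite[\S1]{Simp92}.
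\item[(iii)] A flat bundle underlies a polarized $\C$-VHS if and only if it is semisimple and $(E,\theta)\cong(E,\lambda\theta)$ \cite[Lemma~4.1 and Corollary~4.2]{Simp92}.
\end{enumerate}
\end{thm}

If $h$ is harmonic, then $\nabla^\lambda$ is flat by \eqref{eq_curv}. By (ii), $h$ is also harmonic for $\nabla^\lambda$, and the associated Higgs bundle is $(E,\lambda\theta)$. Thus, for a harmonic metric on a projective manifold,
\begin{equation}\label{eq_crit}
(V,\nabla)\text{ underlies a polarized $\C$-VHS}\iff(V,\nabla^\lambda)\cong(V,\nabla).
\end{equation}

\subsection{The equations on the total space}\label{sec_total}

From here to the end of Section~\ref{sec_circle}, $f:X\to\Delta$ is a family over a disc. We assume that $f$ is projective, as in Simpson's construction of $M_{\Dol}(X/S)$; Appendix~\ref{app_proper} removes this assumption. The curvature of a relatively ample line bundle gives a closed real $(1,1)$-form $\omega$ on $X$ which is positive on every fiber.

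By Ehresmann's theorem, each fiber is a deformation retract of $X$. The isomonodromic deformation of a semisimple local system therefore consists of the restrictions to the fibers of a single flat bundle $(V,\nabla)$ on $X$. The next lemma is a standard consequence of the implicit function theorem, and its proof is recalled in Appendix~\ref{app_smooth}.

\begin{lemma}\label{lem_smooth}
After shrinking $\Delta$ around any given point, there is a smooth Hermitian metric $h$ on $V$ whose restriction to each fiber is harmonic.
\end{lemma}

Fix such a metric, apply \eqref{eq_split} on $X$, and write $\Theta=\Theta_A\,dz^A$. The Higgs field on the fiber $X_t$ is $\Theta_j\,dz^j$, so the Hopf differential has coefficients
\[
q_{jl}=\tr(\Theta_j\Theta_l).
\]
It is holomorphic along $\Delta$ exactly when the $q_{jl}$ are holomorphic functions of $(z,t)$.

\begin{lemma}\label{lem_eq}
The following identities hold on $X$:
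\begin{gather}
D_{\bar B}\Theta_A=(D_{\bar A}\Theta_B)^\star,\qquad F_D(\p_{\bar A},\p_{\bar B})=[\Theta_A,\Theta_B]^\star,\label{eq_total}\\
D_{\bar k}\Theta_j=0,\qquad[\Theta_j,\Theta_k]=0.\label{eq_fiber}
\end{gather}
\end{lemma}

\begin{proof}
Evaluate the two equations \eqref{eq_flat} on $(\p_A,\p_{\bar B})$ and on $(\p_{\bar A},\p_{\bar B})$, respectively. This gives $D_{\bar B}\Theta_A=D_A(\Theta_B^\star)$ and $F_D(\p_{\bar A},\p_{\bar B})=-[\Theta_A^\star,\Theta_B^\star]$. As $D$ is unitary, these are \eqref{eq_total}. The equations \eqref{eq_fiber} are Theorem~\ref{thm_NHC}(ii) on the fibers.
\end{proof}

\section{Obstruction forms of holomorphicity and the Hopf differential}\label{sec_ob}

We now introduce the two forms which obstruct holomorphicity. The main result, Proposition~\ref{prop_key}, computes their norm from the Hopf differential.

\begin{definition}
The \emph{obstruction forms} are the $\End V$-valued $(1,0)$-forms $\varphi=\varphi_j\,dz^j$ and $\psi=\psi_j\,dz^j$ on the fibers, where
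\[
\varphi_j:=D_{\bar t}\Theta_j=(D\Theta)(\p_{\bar t},\p_j),\qquad
\psi_j:=[\Theta_t,\Theta_j]=(\Theta\wedge\Theta)(\p_t,\p_j).
\]
\end{definition}

A change of the coordinates $z^j$ alters $\p_t$ by a vertical vector. By \eqref{eq_fiber}, it does not alter $\varphi$ or $\psi$.

Write $\omega=\sqrt{-1}\,g_{A\bar B}\,dz^A\wedge d\bar z^B$, and let $(g^{\bar kj})$ be the inverse of the $n\times n$ matrix $(g_{j\bar k})$. We put $|\varphi|^2=g^{\bar kj}\tr(\varphi_j\varphi_k^\star)$, and likewise for $\psi$. Let $v=\p_t+v^l\p_l$ be the lift of $\p/\p t$ which is $\omega$-orthogonal to the fibers. It is a smooth $(1,0)$-vector field on all of $X$, determined by
\begin{equation}\label{eq_horiz}
g_{t\bar k}+v^lg_{l\bar k}=0 .
\end{equation}
Raising an index of the Kodaira--Spencer form $\bar\p v|_{X_t}$ gives the tensor
\[
\eta^{jl}:=g^{\bar kj}\,\p_{\bar k}v^l .
\]
Its symmetry is well known; see for instance \cite{Sch}.

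\begin{lemma}\label{lem_sym}
We have $\eta^{jl}=\eta^{lj}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq_horiz} gives $g_{l\bar k}\,\p_{\bar m}v^l=-\p_{\bar m}g_{t\bar k}-v^l\,\p_{\bar m}g_{l\bar k}$. The right side is symmetric in $k$ and $m$ because $d\omega=0$. Now raise both indices.
\end{proof}

\begin{proposition}\label{prop_key}
For every $t\in\Delta$,
\begin{equation}\label{eq_key}
\int_{X_t}\big(|\varphi|^2+|\psi|^2\big)\,\omega^n=-\frac12\int_{X_t}\eta^{jl}\,\p_{\bar t}\,q_{jl}\;\omega^n .
\end{equation}
In particular, if $q$ is holomorphic along $\Delta$, then $\varphi=\psi=0$.
\end{proposition}

\begin{proof}
Let $a:=\Theta(v)=\Theta_t+v^l\Theta_l$, a global section of $\End V$. We compute the divergence of the $(1,0)$-form $\tr(a\varphi)$ on $X_t$. Lemma~\ref{lem_eq} gives
\begin{align*}
[a,\Theta_j]&=\psi_j,\\
D_{\bar k}a&=D_{\bar k}\Theta_t+(\p_{\bar k}v^l)\,\Theta_l=\varphi_k^\star+(\p_{\bar k}v^l)\,\Theta_l,\\
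D_{\bar k}\varphi_j&=(D_{\bar k}D_{\bar t}-D_{\bar t}D_{\bar k})\Theta_j=[F_D(\p_{\bar k},\p_{\bar t}),\Theta_j]=[\Theta_j,\psi_k^\star].
\end{align*}
Since $\tr(a[\Theta_j,\psi_k^\star])=\tr([a,\Theta_j]\psi_k^\star)$, the Leibniz rule yields
\[
\p_{\bar k}\tr(a\varphi_j)=\tr(\varphi_j\varphi_k^\star)+\tr(\psi_j\psi_k^\star)+(\p_{\bar k}v^l)\tr(\varphi_j\Theta_l).
\]
Contracting with $g^{\bar kj}$, we obtain
\begin{equation}\label{eq_div}
g^{\bar kj}\,\p_{\bar k}\tr(a\varphi_j)=|\varphi|^2+|\psi|^2+\eta^{jl}\tr(\varphi_j\Theta_l).
\end{equation}
Now $\p_{\bar t}\,q_{jl}=\tr(\varphi_j\Theta_l)+\tr(\varphi_l\Theta_j)$. By Lemma~\ref{lem_sym}, the last term of \eqref{eq_div} is therefore $\frac12\eta^{jl}\p_{\bar t}\,q_{jl}$. On $X_t$, the left side of \eqref{eq_div} times $\omega^n$ is a constant multiple of the exact form $d\big(\tr(a\varphi)\wedge\omega^{n-1}\big)$. Stokes' theorem gives \eqref{eq_key}.
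\end{proof}

\begin{remark}
By Lemma~\ref{lem_eq}, the equation $\psi=0$ says that $D^{0,1}$ is a holomorphic structure on $V$ over $X$. The equation $\varphi=0$ then says that the relative Higgs field is holomorphic. So, locally on a disc, the isomonodromic Higgs bundles form a holomorphic family as soon as their Hopf differentials do.
\end{remark}

\section{Holomorphicity and the circle action}\label{sec_circle}

We keep the setting of Section~\ref{sec_total} and carry the criterion \eqref{eq_crit} from one fiber to another. The use of the circle action follows \cite{HSYZ2}. Here the required constancy of the monodromy can be read off from the curvature formula \eqref{eq_curv}.

\begin{proposition}\label{prop_transport}
Suppose that $\varphi=\psi=0$ on all fibers. If $(V,\nabla)$ underlies a polarized $\C$-VHS on one fiber $X_{t_0}$, then it does so on every fiber $X_{t_1}$.
\end{proposition}

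\begin{proof}
By \eqref{eq_fiber} and $\psi=0$, we have $\Theta\wedge\Theta=0$ on $X$, and hence $\Theta^\star\wedge\Theta^\star=0$. The $(1,1)$-form $D\Theta$ has coefficients $D_{\bar B}\Theta_A$, and
\[
D_{\bar k}\Theta_j=0,\qquad D_{\bar t}\Theta_j=\varphi_j=0,\qquad D_{\bar k}\Theta_t=\varphi_k^\star=0 .
\]
By \eqref{eq_curv}, the curvature of $\nabla^\lambda$ is thus a multiple of $dt\wedge d\bar t$.

Let $I\subset\Delta$ be the line segment from $t_0$ to $t_1$, and let $Y=f^{-1}(I)$. The form $dt\wedge d\bar t$ pulls back to zero on $Y$, so both $\nabla$ and $\nabla^\lambda$ are flat on $Y$. They are isomorphic on $X_{t_0}$ by \eqref{eq_crit}. As $X_{t_0}$ is a deformation retract of $Y$, they are isomorphic on $Y$, and in particular on $X_{t_1}$. Now apply \eqref{eq_crit} on $X_{t_1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We return to the family $X\to S$ of the introduction. We first reduce Theorem~\ref{thm_main} to its quadratic version, and then prove that version by restricting to discs.

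\begin{lemma}[Reduction to the quadratic version]\label{lem_reduce}
If $\sigma_{\Dol}|_U$ is holomorphic, then $q$ is holomorphic along $U$.
\end{lemma}

\begin{proof}
Let $H\to S$ be the linear space representing the functor $S'\mapsto H^0(X_{S'},\Sym^2\Omega^1_{X_{S'}/S'})$. For families of Higgs bundles, the formation of $\tr(\theta^2)$ commutes with base change. By the universal property of the moduli space, it defines a morphism $M_{\Dol}(X/S)\to H$ over $S$. This is the quadratic part of the Hitchin morphism \cite[\S6]{Simp94II}. Composing it with $\sigma_{\Dol}|_U$ gives a holomorphic map $U\to H$. The pullback of the tautological section is then a holomorphic section of $\Sym^2\Omega^1_{X_U/U}$ whose restriction to $X_s$ is $q_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quad}]
Let $\gamma:\Delta\to U$ be a holomorphic map, and pull the family back by $\gamma$. The Hopf differential of the resulting isomonodromic deformation is holomorphic along $\Delta$. Each point of $\Delta$ lies in a smaller disc over which Lemma~\ref{lem_smooth} provides a metric. Over this disc $\varphi=\psi=0$, by Proposition~\ref{prop_key}. By Proposition~\ref{prop_transport}, the smaller disc is either contained in $\gamma^{-1}(\NL)$ or disjoint from it. Hence $\gamma^{-1}(\NL)$ is open and closed in $\Delta$. In other words, a holomorphic disc in $U$ which meets $\NL$ lies in $\NL$.

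It remains to note that any two points of $U$ are joined by a finite chain of holomorphic discs. This is clear for a connected complex manifold. It follows for each irreducible component of $U$ by resolution of singularities. It then holds for $U$, because $U$ is connected and its irreducible components form a locally finite closed cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The local system $\mathbb V$ is semisimple by Theorem~\ref{thm_NHC}(iii), and $0\in U\cap\NL$. By Lemma~\ref{lem_reduce}, Theorem~\ref{thm_quad} applies to $U$.
\end{proof}

\appendix

\section{Harmonic metrics vary smoothly}\label{app_smooth}

The argument below is the usual one and goes back to Eells and Lemaire \cite{EL}; see also \cite{Sle,Tos}.

\begin{proof}[Proof of Lemma~\ref{lem_smooth}]
Let the given point be $t=0$, and put $M=X_0$. A smooth trivialization $X\cong M\times\Delta$ identifies $(V,\nabla)$ with the pullback of a flat bundle on $M$, and the K\"ahler metrics of the fibers with a smooth family of Riemannian metrics on $M$. Let $*_t$ be their star operators. An orthogonal sum of harmonic metrics is harmonic, so we may assume that the flat bundle is irreducible. Let $h_0$ be a harmonic metric for $t=0$.

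For an $h_0$-self-adjoint endomorphism $u$, decompose $e^{-u}\circ\nabla\circ e^{u}=D_u+\Psi_u$ into unitary and self-adjoint parts with respect to $h_0$. The metric $h_0(e^{-u}\,\cdot\,,e^{-u}\,\cdot\,)$ is harmonic for $\nabla$ on $X_t$ if and only if
\[
P(t,u):=D_u(*_t\Psi_u)=0 .
\]
This is a quasilinear elliptic equation of second order. Fix $0<\alpha<1$. Let $\mathcal B$ be the space of self-adjoint $u$ of class $C^{2,\alpha}$ with $\int_M *_0\tr u=0$. Let $\mathcal B'$ be the space of self-adjoint $\End V$-valued top degree forms $\beta$ of class $C^{0,\alpha}$ with $\int_M\tr\beta=0$. By Stokes' theorem, $P$ defines a smooth map $\Delta\times\mathcal B\to\mathcal B'$, and $P(0,0)=0$.

The linearizations of $\Psi_u$ and $D_u$ at $u=0$ are $Du$ and $[\Psi,u]$. So the derivative of $P$ in $u$ at $(0,0)$ is $-*_0L$, where
\[
Lu=D^\dagger Du+\sum_i\big[\Psi(e_i),[\Psi(e_i),u]\big].
\]
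Here $D^\dagger$ is the formal adjoint of $D$, and $(e_i)$ is a local orthonormal frame of $TM$. The operator $L$ is elliptic and self-adjoint, and $\langle Lu,u\rangle=\|Du\|^2+\|[\Psi,u]\|^2$. Its kernel consists of the flat self-adjoint endomorphisms, which are the real scalars by Schur's lemma. Hence $*_0L:\mathcal B\to\mathcal B'$ is an isomorphism.

The implicit function theorem gives a smooth map $t\mapsto u_t\in\mathcal B$ near $0$ with $P(t,u_t)=0$. After shrinking $\Delta$, the linearization is invertible at every $(t,u_t)$. By elliptic regularity, each $u_t$ is smooth, and the linearization is also invertible between the corresponding $C^{r+2,\alpha}$ and $C^{r,\alpha}$ spaces for every $r$. The implicit function theorem in these spaces, together with local uniqueness, shows that $t\mapsto u_t$ is smooth with values in every $C^{r+2,\alpha}$. Thus $u_t(x)$ is smooth in $(x,t)$.
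\end{proof}

\section{Proper families without a relative polarization}\label{app_proper}

Suppose that $f:X\to\Delta$ is smooth and proper with projective fibers, but is not known to be projective. The form $\omega$ entered the proof of Theorem~\ref{thm_quad} in two places.

The first is Lemma~\ref{lem_smooth}. Its proof needs only a smooth family of K\"ahler metrics on the fibers, and such a family exists locally on $\Delta$ by the stability theorem of Kodaira and Spencer \cite[Theorem~15]{KS}. So $h$, $\varphi$ and $\psi$ are defined as before, and Lemma~\ref{lem_eq} holds.

The second is the conclusion of Proposition~\ref{prop_key} that $\varphi=\psi=0$ when $q$ is holomorphic. Neither Lemma~\ref{lem_eq} nor the definition of $\varphi$ and $\psi$ involves $\omega$. By continuity, it is therefore enough to find a form $\omega$ over some nonempty open subset of any given subdisc $\Delta'$.

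Put $X'=f^{-1}(\Delta')$. The group $H^2(X',\mathbb Z)$ is countable and restricts isomorphically to each fiber. So some class $c$ in it is ample on uncountably many fibers. The Hodge numbers of the fibers are constant, so $R^2f_*\mathcal O_X$ is a vector bundle with fibers $H^2(X_t,\mathcal O_{X_t})$. The image of $c$ in
\[
H^2(X',\mathcal O_{X'})=H^0(\Delta',R^2f_*\mathcal O_X)
\]
is a holomorphic section with uncountably many zeros, and so it vanishes. By the exponential sequence, $c$ is the first Chern class of a holomorphic line bundle on $X'$, which is ample on some fiber. Choose a metric of positive curvature on that fiber and extend it smoothly over $X'$. Its Chern form is closed, real, of type $(1,1)$ and positive on all nearby fibers, as required.

\end{document}
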